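\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\proof}{\noindent{\sf Proof.\ }}
\newcommand{\Cox}{\hfill\rule{6pt}{6pt}\vskip 4mm}

\title{Ties in urns with many colours:\\ random walks with drift $F(x/t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which ties between colours occur infinitely often in any irreducible P\'olya urn with bounded replacements. Three independent linear constraints hold simultaneously only finitely often. Two hold infinitely often exactly in the diffusive regime. For one constraint, complex eigenvalues can restore recurrence above the threshold $1/2$, and with four colours the zero--one law that Freedman asked about fails. Apart from one borderline case, the classification extends to smooth nonlinear urns at attracting hyperbolic equilibria, where the linearization need not decide the answer.
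\end{abstract}

\noindent{\bf Keywords:} random walks, urn models, recurrence, stochastic approximation.

\noindent{\bf Subject classification:} primary 60J10; secondary 60G42, 60K35.

\section{Introduction}

Let $S_t$, $t\ge t_0\ge1$, be a random walk on $\Z^q$ whose steps $\xi_{t+1}=S_{t+1}-S_t$ lie in a finite set $\mathcal E$ and obey
\[
\P(\xi_{t+1}=e\mid\F_t)=p_e(S_t/t).
\]
Its drift at position $x$ and time $t$ is $F(x/t)$, where $F=\sum_e e\,p_e$. The composition of an urn with $q$ colours is such a walk when the drawing rule, linear or not, depends on the proportions of the colours. Given a $k\times q$ integer matrix $L$, we ask whether
\[
X_t=LS_t
\]
is recurrent or transient. If the rows of $L$ are successive differences of $k+1$ coordinates, then $X_t=0$ means that these colours are tied.

The question goes back to Freedman~\cite{Fr}. He showed that Friedman's two-colour urn with parameter $\rho>1/2$ has finitely many ties with positive probability, and asked whether this probability is one. Menshikov and Volkov~\cite{MV} proved that it is. They viewed the difference between the colours as a walk with drift $\rho x/t$, one member of the family $\rho x^\alpha/t^\beta$. For the critical line that they left open in this family, see~\cite{GO,NN}.

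With more colours, the answer has been found for special models. The closest result is Qin's theorem~\cite{Qin} on the elephant random walk in $\Z^d$, which is a symmetric urn with $2d$ colours; see also~\cite{CP,CL}, and~\cite{Ng} for a nonlinear example on $\Z$. For the elephant walk the drift of $X_t$ is a scalar multiple of $X_t/t$. In a general urn the drift depends on colours that $X_t$ does not record, it may rotate, and it may be much larger than $t^{-1/2}$. The limit theorems of~\cite{AK,Jan} describe $X_t$ only on the scale $\sqrt t$ and above. To our knowledge no recurrence classification was available for general irreducible urns. We give a complete one in Theorem~\ref{turn}, as a consequence of results for nonlinear walks.

We work on the event $\Gamma=\{S_t/t\to v\}$, under the following hypotheses.

\medskip\noindent{\bf (H1)} \quad Regularity. We have $F(v)=v$, and near $v$ the functions $p_e$ are positive and infinitely differentiable.

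\medskip\noindent{\bf (H2)} \quad Stability. Every eigenvalue of $A=F'(v)$ has real part less than $1$.

\medskip\noindent{\bf (H3)} \quad True dimension $k$. We have $Lv=0$, and the vectors $Le$, $e\in\mathcal E$, span $\R^k$.

\medskip\noindent
Hypothesis (H3) loses nothing. If $Lv\ne0$ then $|X_t|$ grows linearly, and if the $Le$ do not span $\R^k$ one may lower $k$. Let $\Lambda$ be the lattice generated by the $Le$. We call $X_t$ \emph{recurrent} if it visits every point of $X_{t_0}+\Lambda$ infinitely often, and \emph{transient} if $|X_t|\to\infty$.

The answer is read from the mean-field equation
\[
\frac{dx}{du}=F(x/u),\qquad x(1)=v+z,
\]
whose solution we denote by $x(u,z)$. Each Taylor coefficient of $Lx(u,z)$ at $z=0$ is a finite combination of functions $u^\lambda(\log u)^j$. Let $(\sigma,m)$ be the largest pair $(\re\lambda,j)$ that occurs, in lexicographic order. Let $(\sigma_0,m_0)\le(\sigma,m)$ be the largest pair in the linear coefficient, which is $Lu^A$. We call the regime
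\begin{itemize}
\item \emph{diffusive} if $\sigma_0<1/2$ and $(\sigma,m)\le(1/2,0)$;
\item \emph{critical} if $\sigma=1/2$ and $(\sigma,m)=(\sigma_0,m_0)$;
\item \emph{superdiffusive} otherwise. Then either $\sigma>1/2$, or else $\sigma=1/2$, $m\ge1$ and $(\sigma_0,m_0)\le(1/2,m-1)$.
\end{itemize}
In the last regime we show that $X_t=t^\sigma(\log t)^m(Q(\log t)+o(1))$ for a random trigonometric polynomial $Q$ that is a.s.\ nonzero. Theorems~\ref{ttr} and~\ref{trec} give the following diagram.

\begin{center}
\begin{tabular}{c|c|c|c}
 & diffusive & critical & superdiffusive\\ \hline
$k=1$ & recurrent & recurrent &
\begin{tabular}{c}recurrent if $Q$ takes both signs\\ transient if $\inf|Q|>0$\end{tabular}\\ \hline
$k=2$ & recurrent & transient & transient\\ \hline
$k\ge3$ & transient & transient & transient
\end{tabular}
\end{center}
For linear urns the two alternatives in the upper right cell are a.s.\ exhaustive, and both may have positive probability.

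Several ideas in the proofs come from earlier work. Curien and Laulin~\cite{CL} treated the planar elephant walk by comparing it with a walk with independent steps and counting returns. The logarithmic hitting estimates follow the pattern of Dvoretzky and Erd\H os~\cite{DE}. Passing to polynomials to linearize an equation is Carleman's method, and polynomial eigenfunctions were used for urns by Pouyanne~\cite{Po}. For linear urns, the expansion in Lemma~\ref{lsuper} is essentially in~\cite{Jan}, and densities for its coefficients are studied in~\cite{Ma}.

Section~\ref{stech} contains a local limit estimate and the asymptotics of $X_t$. Transience is proved in Section~\ref{str} and recurrence in Section~\ref{srec}. Section~\ref{sspec} treats some special cases and states what remains open. Section~\ref{surn} gives the classification for P\'olya urns.

\section{Technical facts}\label{stech}

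We first make the equilibrium globally attracting. By (H2) there are an inner product on $\R^q$ and $\delta\in(0,1/4]$ such that $\langle Az,z\rangle\le(1-3\delta)|z|^2$. Take a smooth function $\psi:\R^q\to[0,1]$ with small support, equal to $1$ on a ball $V$ around $v$, and replace $p_e$ by $\psi p_e+(1-\psi)p_e(v)$. The new $p_e$ are bounded away from zero and have bounded derivatives. Moreover
\begin{equation}\label{econtr}
h(z):=F(v+z)-v-z\quad\text{satisfies}\quad \langle h(z),z\rangle\le-2\delta|z|^2\quad\text{for all }z.
\end{equation}
Started from the same point at the same time, the old and new walks can be coupled until $S_t/t$ leaves $V$. On $\Gamma$ the old walk eventually stays in $V$, and there are countably many starting points and times. So it suffices to prove our almost sure statements for the new walk with an arbitrary start. We work with this walk in Sections~\ref{stech}--\ref{srec}. The letters $c,C$ denote positive constants whose values may change.

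Since $\sum_e p_e(v)Le=0$, the vectors $Le$ satisfy a relation with positive integer coefficients. Hence every element of $\Lambda$ is a sum of these vectors. Also, the differences $L(e-e')$ generate a sublattice $\Lambda_0$ of finite index. For $x\in X_{t_0}+\Lambda$, call a time $t$ \emph{admissible} if $x-X_t\in\Lambda_0$. This condition is not random, and it selects one residue class modulo the index.

For a given $n$, define $\bar S_n=S_n$ and $\bar S_{i+1}=\bar S_i+F(\bar S_i/i)$. Then $\hat X_{n,t}=L\bar S_t$ is the prediction of $X_t$ made at time $n$.

\begin{lemma}\label{lllt}
There is $\eta\in(0,1]$ such that, whenever $1\le j=t-n\le\eta n$,
\begin{equation}\label{eup}
\P(X_t=x\mid\F_n)\le Cj^{-k/2}\exp\bigl(-c|x-\hat X_{n,t}|^2/j\bigr).
\end{equation}
For every $K$ there are $c_K>0$ and $j_K$ such that
\begin{equation}\label{elow}
\P(X_t=x\mid\F_n)\ge c_Kj^{-k/2}
\end{equation}
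if in addition $j\ge j_K$, the time $t$ is admissible for $x$, and $|x-\hat X_{n,t}|\le K\sqrt j$.
\end{lemma}

\proof Condition on $\F_n$. Let $\bar\P$ be the law under which the steps $\xi_{i+1}$, $n\le i<t$, are independent with distributions $p(\bar S_i/i)$. These distributions have a common finite support and atoms bounded below. The classical local limit theorem therefore holds for them uniformly: in its Fourier proof each characteristic function is bounded by $\exp(-c\,\mathrm{dist}(\theta,2\pi\Lambda_0^*)^2)$, where $\Lambda_0^*$ is the dual lattice. This gives~(\ref{elow}) for $\bar\P$. It also shows that a sum of $j'$ of the variables $L\xi_{i+1}$ has atoms at most $Cj'^{-k/2}$. Splitting the steps into two halves and using Hoeffding's inequality gives~(\ref{eup}) for $\bar\P$.

Let $R=d\P/d\bar\P$ and $B=\{X_t=x\}$. We claim that
\begin{equation}\label{elr}
\bar\E\bigl[e^{2|\log R|}1_B\bigr]\le Cj^{-k/2}.
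\end{equation}
Assume $j\ge3$, the other cases being trivial. Under $\bar\P$ the process $D_i=S_i-\bar S_i$ has independent, centred, bounded increments. By Taylor's formula,
\[
\log R=\sum_{i=n}^{t-1}\frac{\chi_iD_i}{i}+O\Bigl(\frac{\eta}{n}\max_i|D_i|^2\Bigr),
\qquad \chi_i=(\nabla\log p_{\xi_{i+1}})(\bar S_i/i).
\]
The vector $\chi_i$ is bounded and centred, and depends only on $\xi_{i+1}$.

Split the indices $n\le i<t$ into three consecutive blocks $J_1,J_2,J_3$ of nearly equal size. Write $D_i=D_i^1+D_i^2+D_i^3$ according to the block of each increment, and put
\[
\Delta_a=\max_i|D_i^a|^2/n,\qquad T_{ab}=\sum_{i\in J_b}\chi_iD_i^a/i,\qquad H_{ab}=|T_{ab}|+C\eta\Delta_a .
\]
Then $|\log R|\le\sum_{a,b}H_{ab}$. The maximal form of Hoeffding's inequality gives $\bar\E e^{c\Delta_a}\le C$. Since $T_{ab}$ is a martingale sum with terms bounded by $C|D^a_i|/n$, Hoeffding's lemma gives $\bar\E\exp(\theta T_{ab}-C\theta^2\eta\Delta_a)\le1$ for all real $\theta$. By the Cauchy--Schwarz inequality, $\bar\E e^{18H_{ab}}\le C$ if $\eta$ is small.

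Now $e^{2|\log R|}\le\sum_{a,b}e^{18H_{ab}}$, and each $H_{ab}$ depends on at most two blocks. Given those blocks, $B$ has probability at most $Cj^{-k/2}$. This proves~(\ref{elr}). The lemma follows from
\[
\P(B)^2\le\bar\E[R^21_B]\,\bar\P(B),\qquad \bar\P(B)^2\le\P(B)\,\bar\E[R^{-1}1_B].
\]
\Cox

Summing~(\ref{eup}) over $x$ gives
\begin{equation}\label{evar}
\E\bigl(|X_t-\hat X_{n,t}|^2\mid\F_n\bigr)\le Cn\qquad(n\le t\le(1+\eta)n).
\end{equation}
Put $z_t=S_t/t-v$. This sequence is bounded.

\begin{lemma}\label{lmom}
For every $j\ge1$ and $t\ge n$,
\[
\E(|z_t|^j\mid\F_n)\le C_j\bigl(|z_n|+n^{-1/2}\bigr)^j(n/t)^{j\delta}.
\]
In particular, a.s.\ $|z_t|\le t^{-\delta/2}$ for all large $t$. Also $|z_t|^2+C/t$ is a supermartingale.
\end{lemma}

\proof We have $z_{t+1}=z_t+(\xi_{t+1}-v-z_t)/(t+1)$. By~(\ref{econtr}),
\[
\E(|z_{t+1}|^{2j}\mid\F_t)\le\Bigl(1-\frac{4j\delta}{t+1}\Bigr)|z_t|^{2j}+C\bigl(t^{-2}|z_t|^{2j-2}+t^{-2j}\bigr).
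\]
The case $j=1$ gives the supermartingale. By Young's inequality, for large $t$ the right side is at most $(1-3j\delta/t)|z_t|^{2j}+Ct^{-j-1}$. Iterating, and using $3\delta<1$, gives the bound for even moments and hence for all moments. The Borel--Cantelli lemma gives the almost sure bound.
\Cox

Next we make the drift linear by adding coordinates. Fix an integer $M\ge2/\delta$. Let $\PP$ be the space of complex polynomials in $z$ of degree at most $M$ with no constant term, with any norm. Products are taken modulo terms of degree above $M$. For $f\in\PP$, let $\A f$ be the Taylor polynomial of $f+(\nabla f)h$. Then $u^{\A}f=e^{(\log u)\A}f$ is the Taylor polynomial of
\[
z\mapsto u\,f\bigl(x(u,z)/u-v\bigr).
\]
Hence $u^{-1}u^{\A}$ preserves products, and the linear part of $u^\A f$ is $\nabla f(0)u^A$. We regard the rows of $L$ as elements of $\PP$; thus $u^\A L$ is the Taylor polynomial of $Lx(u,z)$.

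Let $\lambda_1,\dots,\lambda_q$ be the eigenvalues of $A$. Choose generalized eigenfunctions $g_1,\dots,g_q$ of $\A$ for these eigenvalues, with linearly independent linear parts, forming a family closed under complex conjugation. The monomials $g^\nu=\prod_ag_a^{\nu_a}$, $1\le|\nu|\le M$, are a basis of $\PP$. Each is a generalized eigenfunction with eigenvalue
\begin{equation}\label{eeig}
1+\sum_a\nu_a(\lambda_a-1).
\end{equation}
Only finitely many $\nu$ give real part at least $\sigma_0$, and their number bounds the powers of the logarithm that accompany these exponents. So the pair $(\sigma,m)$ exists, and we take $M$ large enough that it occurs in $u^\A L$.

Define
\[
U_t(f)=t\,f(z_t),\qquad \Xi_i(f)=U_{i+1}\bigl((\tfrac{i}{i+1})^{\A}f\bigr)-U_i(f).
\]
Then $X_t=U_t(L)$, and telescoping gives
\begin{equation}\label{evc}
U_t(f)=U_n\bigl((t/n)^\A f\bigr)+\sum_{i=n}^{t-1}\Xi_i\bigl((t/i)^\A f\bigr).
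\end{equation}
Enlarging the filtration, couple each $\xi_{i+1}$ with a step $\bar\xi_{i+1}$ of law $p(v)$, independent of $\F_i$, so that $\P(\xi_{i+1}\ne\bar\xi_{i+1}\mid\F_i)\le C|z_i|$. The variables $\zeta_i=\bar\xi_{i+1}-v$ are i.i.d.\ and centred. The range of $A=\sum_ee\nabla p_e(v)$ lies in the span of the differences $e-e'$, because $\sum_e\nabla p_e=0$. So for a complex row vector $\ell$,
\begin{equation}\label{end}
\ell A\ne0\quad\Longrightarrow\quad\E|\ell\zeta_i|^2>0 .
\end{equation}

\begin{lemma}\label{llin}
For $f\in\PP$,
\begin{equation}\label{exi}
\Xi_i(f)=\nabla f(z_i)\bigl(\xi_{i+1}-F(S_i/i)\bigr)+O\bigl(\|f\|(|z_i|^{M+1}+1/i)\bigr).
\end{equation}
Put $\Xi_i'(f)=\Xi_i(f)-\nabla f(0)\zeta_i$. For non-random $f_i\in\PP$, the following bounds hold in $L^4(\P)$:
\begin{align}
\Bigl\|\sup_t\Bigl|\sum_{i=n}^t\Xi_i'(f_i)\Bigr|\Bigr\|_4^2&\le C\sum_{i\ge n}\|f_i\|^2i^{-\delta/2},\label{erem}\\
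\Bigl\|\sup_t\Bigl|\sum_{i=n}^t\Xi_i(f_i)\Bigr|\Bigr\|_4^2&\le C\sum_{i\ge n}\bigl(|\nabla f_i(0)|^2+\|f_i\|^2i^{-\delta/2}\bigr).\label{eall}
\end{align}
\end{lemma}

\proof We have $(\frac i{i+1})^\A f=f-\A f/i+O(\|f\|/i^2)$. Taylor's formula gives
\[
\Xi_i(f)=f(z_i)+\nabla f(z_i)(\xi_{i+1}-v-z_i)-(\A f)(z_i)+O(\|f\|/i),
\]
and~(\ref{exi}) follows from the definition of $\A$. Thus $\Xi'_i(f_i)=d_i+r_i$, where $d_i$ is a martingale difference and $r_i$ is the error term in~(\ref{exi}). By the coupling and Lemma~\ref{lmom},
\[
\E|d_i|^4\le C\|f_i\|^4\,\E|z_i|\le C\|f_i\|^4i^{-\delta},\qquad \|r_i\|_4\le C\|f_i\|/i .
\]
Burkholder's inequality for $\sum d_i$ and the Cauchy--Schwarz inequality for $\sum\|r_i\|_4$ give~(\ref{erem}). Burkholder's inequality for $\sum\nabla f_i(0)\zeta_i$ then gives~(\ref{eall}).
\Cox

Let $\mathcal S\subset\PP$ be spanned by the generalized eigenfunctions of $\A$ with $\re\lambda>1/2$, together with those that have $\re\lambda=1/2$ and zero linear part. For $f\in\mathcal S$ and $u\ge1$ we have, with some $\eps>0$,
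\[
\|u^{-\A}f\|\le Cu^{-1/2}(1+\log u)^C,\qquad|\nabla f(0)u^{-A}|\le Cu^{-1/2-\eps}.
\]
By~(\ref{evc}) and~(\ref{eall}), the limit
\begin{equation}\label{eW}
W_n(f):=\lim_{t\to\infty}\frac1nU_t\bigl((n/t)^\A f\bigr)=f(z_n)+\frac1n\sum_{i\ge n}\Xi_i\bigl((n/i)^\A f\bigr)
\end{equation}
exists a.s.\ and in $L^4$. If $\A f=\lambda f$, then $W_n(f)=n^{\lambda-1}W(f)$, where $W(f)=\lim t^{-\lambda}U_t(f)$.

\begin{lemma}\label{lW}
(i) Let $f_1,\dots,f_r\in\mathcal S$ be real, with linearly independent linear parts. On an extended probability space there are vectors $G_n$, each independent of $\F_n$ and all having the same nondegenerate Gaussian law, such that
\[
\sqrt n\,\bigl(W_n(f_a)-f_a(z_n)\bigr)_{a\le r}-G_n\to0\quad\text{in probability}.
\]
(ii) If $f\in\mathcal S$ is a nonzero eigenfunction of $\A$, then $W(f)\ne0$ a.s.
\end{lemma}

\proof (i) By~(\ref{eW}) and~(\ref{erem}), the first vector differs by $O(n^{-\delta/4})$ in $L^4$ from
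\[
n^{-1/2}\sum_{i\ge n}\bigl(\nabla f_a(0)(n/i)^A\zeta_i\bigr)_{a\le r}.
\]
This sum is independent of $\F_n$, and it converges to a Gaussian law by Lindeberg's theorem. A nontrivial combination $\ell$ of the $\nabla f_a(0)$ has limiting variance $\int_1^\infty\E|\ell u^{-A}\zeta|^2du$. This is positive by~(\ref{end}), since $\ell$ lies in the span of the generalized left eigenvectors with nonzero eigenvalues. Coupling the sum with its limit law gives $G_n$.

(ii) The space $\mathcal S$ is spanned by monomials $g^\nu$. By~(\ref{eeig}) and (H2), these involve only the $g_a$ with $\re\lambda_a>1/2$. For such a monomial we claim that
\[
W_n(g^\nu)=\prod_aW_n(g_a)^{\nu_a}.
\]
Indeed, $W_n(g)$ is the limit of the value of $(t/n)(n/t)^\A g$ at $z_t$, and this operator preserves products modulo terms of degree above $M$. Since $\sum_a\nu_a(1-\re\lambda_a)\le1/2$, the discarded terms are $O(|z_t|^{M+1}t^{1/2}(\log t)^C)$. They tend to zero a.s.\ by Lemma~\ref{lmom}.

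Let $f_1,\dots,f_r$ be a real basis of the span of these $g_a$. We have shown that $W_n(f)=\Phi(W_n(f_1),\dots,W_n(f_r))$ for a fixed nonzero polynomial $\Phi$. Let $\Phi_n(y)$ be the polynomial $\Phi((f_a(z_n))_a+y/\sqrt n)$, divided by the norm of its vector of coefficients. It is $\F_n$-measurable. By (i), $\Phi_n(G_n)\to0$ in probability on the event $\{W(f)=0\}$. On the other hand, by compactness, $\P(|\Psi(G_n)|\le\eps)\to0$ as $\eps\to0$, uniformly over fixed polynomials $\Psi$ of bounded degree and unit norm. Since $G_n$ is independent of $\Phi_n$, the event has probability zero.
\Cox

Let $\mathcal O$ be the smallest $\A$-invariant subspace containing the rows of $L$. By the Jordan decomposition, for $g\in\mathcal O$ and $u\ge1$,
\begin{equation}\label{ejor}
u^\A g=(\log u)^m\sum_{\re\lambda=\sigma}u^\lambda\,\Pi_\lambda g+O\bigl(u^\sigma(1+\log u)^{m-1}\bigr).
\end{equation}
Here each $\Pi_\lambda$ is a linear map with $\A\Pi_\lambda=\Pi_\lambda\A=\lambda\Pi_\lambda$, and some $\Pi_\lambda L$ is nonzero. In the superdiffusive regime $\Pi_\lambda g\in\mathcal S$. For $\sigma=1/2$ this holds because $(\sigma_0,m_0)\le(1/2,m-1)$ forces its linear part to vanish.

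\begin{lemma}\label{lsuper}
In the superdiffusive regime the $\R^k$-valued trigonometric polynomial
\[
Q(s)=\sum_{\re\lambda=\sigma}W(\Pi_\lambda L)\,e^{(\lambda-\sigma)s}
\]
is a.s.\ not identically zero, and a.s.
\[
X_t=t^\sigma(\log t)^m\bigl(Q(\log t)+O((\log t)^{-1/8})\bigr).
\]
\end{lemma}

\proof The first assertion follows from Lemma~\ref{lW}(ii). For $g\in\mathcal O$ put
\[
E_t(g)=U_t(g)-(\log t)^m\sum_\lambda t^\lambda W(\Pi_\lambda g).
\]
By~(\ref{evc}) and~(\ref{eW}), $E_t(g)=U_{t_0}(f_{t_0})+\sum_{i\ge t_0}\Xi_i(f_i)$, where
\[
f_i=1_{\{i<t\}}(t/i)^\A g-(\log t)^m\sum_\lambda(t/i)^\lambda\,\Pi_\lambda g .
\]
Using~(\ref{ejor}) for $i<t$, and $\log t\le\log i$ for $i\ge t$, we find
\[
\|f_i\|\le C(t/i)^\sigma(\log t)^{m-1}(1+\log i).
\]
If $\sigma>1/2$, this gives $\sum_i\|f_i\|^2\le Ct^{2\sigma}(\log t)^{2m-2}$. If $\sigma=1/2$, the same bound holds for $\sum_i\|f_i\|^2i^{-\delta/2}$, while
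\[
\sum_i|\nabla f_i(0)|^2=\sum_{i<t}|\nabla g(0)(t/i)^A|^2\le Ct(\log t)^{2m-1}.
\]
In both cases~(\ref{eall}) yields $\|E_t(g)\|_4\le Ct^\sigma(\log t)^{m-1/2}$. By the Borel--Cantelli lemma, a.s.\ $E_n(g)=O(n^\sigma(\log n)^{m-1/8})$ along $n=2^j$, for every $g$ in a basis of $\mathcal O$.

Now let $n=2^j\le t\le2n$ and $g=(t/n)^\A L$. The rows of $g$ stay in a bounded subset of $\mathcal O$, and $\Pi_\lambda g=(t/n)^\lambda\Pi_\lambda L$. By~(\ref{evc}),
\[
X_t=U_n(g)+\sum_{i=n}^{t-1}\Xi_i\bigl((n/i)^\A g\bigr).
\]
Apply~(\ref{eall}) to each element of the basis. It shows that the maximum of the last sum over $t\in[n,2n]$ is $O(\sqrt n)$ in $L^4$, hence a.s.\ $O(\sqrt{n\log n})$. This is $O(n^\sigma(\log n)^{m-1/2})$ in the superdiffusive regime, and the lemma follows.
\Cox

\begin{lemma}\label{lcrit}
In the critical regime, let $g$ be a row of $L$ for which $(\sigma_0,m_0)$ occurs in $gu^A$. Then
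\[
\P\bigl(|gS_t|\le\sqrt t(\log t)^{1/10}\bigr)\le C(\log t)^{-2/5},
\]
and a.s.\ $gS_t$ takes each sign infinitely often.
\end{lemma}

\proof For $t_0\le n\le\sqrt t+1$, write~(\ref{evc}) as
\[
gS_t=U_n\bigl((t/n)^\A g\bigr)+Z+Z',\qquad Z=\sum_{i=n}^{t-1}g(t/i)^A\zeta_i .
\]
The variable $Z$ is independent of $\F_n$, and $\|Z'\|_4\le C\sqrt t(\log t)^mn^{-\delta/4}$ by~(\ref{erem}).

The leading coefficients of $gu^A$ are left eigenvectors of $A$ with eigenvalues of real part $1/2$. By~(\ref{end}),
\[
\E|gu^A\zeta|^2=u(\log u)^{2m}\bigl(P(\log u)+o(1)\bigr)
\]
for a trigonometric polynomial $P\ge0$ with positive mean. Hence $\mathrm{Var}\,Z\ge ct(\log t)^{2m+1}$. The terms of $Z$ are $O(\sqrt{t/n}\,(\log t)^m)$. By the Berry--Esseen theorem, the distribution function of $Z/\sqrt{\mathrm{Var}\,Z}$ is therefore within $C(n\log t)^{-1/2}$ of the normal one.

Taking $n=\lceil\sqrt t\,\rceil$ gives the first assertion. For the second, fix $n$ and let $t\to\infty$. The first term and $Z'$ are then negligible compared with $\sqrt{\mathrm{Var}\,Z}$. Thus $\P(\{gS_t>0\}\cap B)\to\P(B)/2$ for every $B\in\F_n$, and so
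\[
\P(gS_t>0\text{ infinitely often}\mid\F_n)\ge1/2 .
\]
By L\'evy's zero--one law this event is almost sure. The negative sign is treated in the same way.
\Cox

In the next two sections we fix $x\in X_{t_0}+\Lambda$ and put
\[
n_j=\lceil(1+\eta/4)^j\rceil,\qquad I_j=(n_j,n_{j+2}],\qquad\G_j=\F_{n_{j-1}},\qquad N_j=\#\{t\in I_j:X_t=x\}.
\]
For large $j$, Lemma~\ref{lllt} applies with $n=n_{j-1}$ and any $t\in I_j$, and $t-n$ is of order $n_j$. We write $\hat X_t$ for the corresponding prediction. If $Y_j\ge0$ are uniformly bounded and $\G_{j+3}$-measurable, then
\begin{equation}\label{ebc}
\sum_jY_j<\infty\quad\Longleftrightarrow\quad\sum_j\E(Y_j\mid\G_j)<\infty\qquad\text{a.s.}
\end{equation}
This is the conditional Borel--Cantelli lemma, applied to each residue class of $j$ modulo $3$.

\section{Transience}\label{str}

\begin{thm}\label{ttr}
Assume (H1)--(H3). Almost surely on $\Gamma$, the process $X_t$ is transient in each of the following cases:
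\begin{enumerate}
\item[(i)] $k\ge3$;
\item[(ii)] $k=2$ and the regime is critical or superdiffusive;
\item[(iii)] $k=1$, the regime is superdiffusive, and $\inf_s|Q(s)|>0$.
\end{enumerate}
\end{thm}

\proof Case (iii) follows from Lemma~\ref{lsuper}. In the other cases it is enough to show that each $x$ is visited finitely often. In case (i), Lemma~\ref{lllt} gives $\P(X_t=x)\le Ct^{-k/2}$, which is summable.

In case (ii) the expected number of visits can be infinite, and we must use the fact that visits come in clusters. Put
\[
\mathcal T=\{t:\ |X_t|\le\sqrt t(\log t)^{1/10}\}.
\]
We first show that
\begin{equation}\label{ethin}
\sum_{t\in\mathcal T}\frac1{t\log t}<\infty\qquad\text{a.s.}
\end{equation}
In the critical regime this sum has finite mean, by Lemma~\ref{lcrit}.

In the superdiffusive regime let $Q_1$ be a nonzero coordinate of $Q$, with $N$ frequencies. By Lemma~\ref{lsuper}, every large $t\in\mathcal T$ satisfies $|Q_1(\log t)|\le C(\log t)^{-1/8}$; here and in the rest of this paragraph constants may be random. A Vandermonde determinant shows that $\max_{l<N}|Q_1^{(l)}(s)|\ge c$ for all $s$. All derivatives of $Q_1$ are bounded. So each unit interval splits into boundedly many intervals, on each of which one derivative of order less than $N$ has modulus at least $c/2$. The standard sublevel set bound, proved by induction on that order, shows that $\{|Q_1|\le\eps\}$ has measure at most $C\eps^{1/N}$ in every unit interval. As $Q_1$ is Lipschitz, the times $t\in[e^j,e^{j+1}]$ contribute at most $Cj^{-1-1/(8N)}$ to~(\ref{ethin}). This proves~(\ref{ethin}).

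Next we bound $\E(N_j\mid\G_j)$. Let $t\in I_j$, with $j$ large. If $|\hat X_t|\le\frac12\sqrt t(\log t)^{1/10}$, then $\P(t\in\mathcal T\mid\G_j)\ge1/2$ by~(\ref{evar}). Otherwise the exponential factor in~(\ref{eup}) is at most $C/j$. In both cases
\[
\P(X_t=x\mid\G_j)\le\frac Ct\Bigl(\P(t\in\mathcal T\mid\G_j)+\frac1j\Bigr).
\]
Apply~(\ref{ebc}) with $Y_j=\sum_{t\in I_j\cap\mathcal T}1/(jt)$. Together with~(\ref{ethin}), it gives
\begin{equation}\label{esum}
\sum_j\frac1j\,\E(N_j\mid\G_j)<\infty\qquad\text{a.s.}
\end{equation}

Finally, let $B_j$ be the event that $X_t=x$ and $|z_t|\le t^{-\delta/2}$ for some $t\in(n_j,n_{j+1}]$. On $B_j$ let $\tau$ be the first such time. Since $|LF(v+z)|\le C|z|$, the prediction made at time $\tau$ satisfies
\[
|\hat X_{\tau,\tau+i}-x|\le Ci\tau^{-\delta/2}\le C\sqrt i\qquad(i\le\tau^\delta).
\]
These times $\tau+i$ lie in $I_j$. Summing~(\ref{elow}) over the admissible ones gives
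\[
\E(N_j\mid\F_\tau)\ge c\log\tau\ge cj\quad\text{on }B_j .
\]
Hence $\P(B_j\mid\G_j)\le C\,\E(N_j\mid\G_j)/j$. By~(\ref{esum}) and~(\ref{ebc}), only finitely many $B_j$ occur. By Lemma~\ref{lmom} the condition on $z_t$ holds for all large $t$, so $x$ is visited finitely often.
\Cox

\section{Recurrence}\label{srec}

\begin{thm}\label{trec}
Assume (H1)--(H3). Almost surely on $\Gamma$, the process $X_t$ is recurrent in each of the following cases:
\begin{enumerate}
\item[(i)] $k\le2$ and the regime is diffusive;
\item[(ii)] $k=1$ and the regime is critical;
\item[(iii)] $k=1$, the regime is superdiffusive, and $Q$ takes both signs.
\end{enumerate}
\end{thm}

\proof In cases (ii) and (iii), $X_t$ changes sign infinitely often. This follows from Lemma~\ref{lcrit} in case (ii), and from Lemma~\ref{lsuper} and the almost periodicity of $Q$ in case (iii). Since the jumps are bounded, $X_t$ returns infinitely often to a fixed finite set. From each point of this set some fixed sequence of steps leads to $x$, with conditional probability bounded below. So $x$ is visited infinitely often.

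In case (i) we have $\|u^\A L\|\le C\sqrt u$ and $|Lu^A|\le Cu^{1/2-\eps}$ for $u\ge1$ and some $\eps>0$. Formulas~(\ref{evc}) and~(\ref{eall}) give $\E|X_t|^2\le Ct$. By~(\ref{evar}), also $\E|\hat X_t|^2\le Ct$.

Fix $K$. Let $\beta_j$ be the proportion of admissible $t\in I_j$ for which $|\hat X_t-x|\le K\sqrt{n_j}$. It is $\G_j$-measurable, and $\E(1-\beta_j)\le C/K^2$. For large $j$, the bound~(\ref{elow}) gives
\[
\E(N_j\mid\G_j)\ge c_K\beta_j\,n_j^{1-k/2}.
\]
Applying~(\ref{eup}) at the time of each visit gives
\[
\E(N_j^2\mid\G_j)\le\E(N_j\mid\G_j)\Bigl(1+C\sum_{i\le n_j}i^{-k/2}\Bigr)\le Cj\,n_j^{1-k/2}\,\E(N_j\mid\G_j).
\]
By the Cauchy--Schwarz inequality, $\P(N_j>0\mid\G_j)\ge c_K\beta_j/j$, with a new $c_K>0$. Fatou's lemma gives
\[
\E\liminf_{J\to\infty}\frac1{\log J}\sum_{j\le J}\frac{1-\beta_j}{j}\le\frac C{K^2}.
\]
The lower limit equals $1$ whenever $\sum_j\beta_j/j<\infty$. Hence $\sum_j\P(N_j>0\mid\G_j)=\infty$ with probability at least $1-C/K^2$. Let $K\to\infty$ and apply~(\ref{ebc}). It follows that a.s.\ $N_j>0$ for infinitely many $j$.
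\Cox

\section{Special cases}\label{sspec}

\subsection{Cases decided by the linear part}

Let $q=k=1$, $v=0$ and $\rho=F'(0)<1$. Then $(\sigma,m)=(\sigma_0,m_0)=(\rho,0)$ by~(\ref{eeig}), and $Q$ is a nonzero constant when $\rho>1/2$. So on $\Gamma$ the walk is a.s.\ recurrent if $\rho\le1/2$ and a.s.\ transient if $\rho>1/2$. This covers ties in the two-colour urns of Hill, Lane and Sudderth~\cite{HLS} with a smooth urn function.

For any $q$, suppose that all eigenvalues of $A$ have real part below $3/4$. Then every eigenvalue~(\ref{eeig}) with $|\nu|\ge2$ has real part below $1/2$. The regime is therefore diffusive, critical or superdiffusive according as $\sigma_0<1/2$, $\sigma_0=1/2$ or $\sigma_0>1/2$.

\subsection{A threshold at $3/4$}

The constant $3/4$ cannot be increased. Take $\mathcal E=\{-1,1\}^3$ and $S_1=0$. Given $S_t/t=y$, let the three coordinates of the step be independent, with means $\rho y_1$, $y_1^2/2$ and $0$, where $1/2<\rho<1$. Then $S_t/t\to0$ a.s. Let $X_t$ consist of the second coordinate, or of the last two. In both cases $Lu^A=L$, so the linear part does not involve $\rho$. However,
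\[
x_2(u,z)=z_2+\frac{z_1^2}{2}\,\frac{u^{2\rho-1}-1}{2\rho-1},
\]
so $(\sigma,m)=(2\rho-1,0)$. In both cases $X_t$ is recurrent for $\rho\le3/4$ and transient for $\rho>3/4$.

\subsection{Case $k=1$, $Q$ touching zero: open problem}

Under (H1)--(H3), one case is not decided above: $k=1$, and $Q$ keeps one sign while $\inf|Q|=0$. We show below that this has probability zero for linear urns. For nonlinear ones it can be typical, since $Q$ may be the square of a sinusoid. Lower order terms then matter, and we leave this case open. We also do not treat reducible urns, or equilibria having an eigenvalue of real part $1$.

\section{Application to urn models}\label{surn}

Consider a nonempty urn with $q\ge2$ colours and activities $a_1,\dots,a_q>0$. At each step a colour $b$ is drawn with probability proportional to $a_b$ times its number of balls. We then add an independent copy of a bounded random vector $\xi^b\in\Z_+^q$. The total number of balls added need not be constant.

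Let $B$ be the matrix with columns $a_b\E\xi^b$, and assume that it is irreducible. Rescale the activities so that its Perron eigenvalue is $1$. Let $v$ be the positive vector with $Bv=v$ and $a\cdot v=1$. Then $S_t/t\to v$ a.s.\ (\cite{AK}; \cite[Theorem 3.21]{Jan}).

Let $L$ satisfy (H3). The entries of $Lu^B$ are combinations of functions $u^\lambda(\log u)^j$, with $\lambda$ an eigenvalue of $B$. Let $(\sigma,m)$ be the largest pair $(\re\lambda,j)$ that occurs; the proof below shows that this agrees with our earlier notation. Call $\lambda$ \emph{dominant} if $\re\lambda=\sigma$ and $u^\lambda(\log u)^m$ occurs.

\begin{thm}\label{turn}
For every such urn and every initial composition, the following hold.
\begin{enumerate}
\item[(i)] If $k\ge3$, then $X_t$ is a.s.\ transient.
\item[(ii)] If $k=2$, then $X_t$ is a.s.\ recurrent for $\sigma<1/2$ and a.s.\ transient for $\sigma\ge1/2$.
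\item[(iii)] If $k=1$ and $\sigma\le1/2$, then $X_t$ is a.s.\ recurrent.
\item[(iv)] Let $k=1$ and $\sigma>1/2$. If no dominant eigenvalue is real, then $X_t$ is a.s.\ recurrent. If $\sigma$ is the only dominant eigenvalue, then $X_t$ is a.s.\ transient. In the remaining case $X_t$ is a.s.\ either recurrent or transient, and both outcomes have positive probability.
\end{enumerate}
\end{thm}

\proof Let $\mathcal E$ be the union of the supports of the $\xi^b$. Then
\[
p_e(y)=\frac{\sum_ba_by_b\P(\xi^b=e)}{a\cdot y},\qquad F(y)=\frac{By}{a\cdot y},\qquad A=B-va^{T}.
\]
So (H1) holds. The matrix $A$ annihilates $v$ and acts like $B$ modulo $v$. Hence (H2) holds by the Perron--Frobenius theorem, and $Lu^A=Lu^B$.

The mean-field solution is $x(u,z)=e^{\tau B}(v+z)$, where $d\tau/du=1/(a\cdot x)$ and $\tau=0$ at $u=1$. By (H2), each Taylor coefficient of $x(u,z)/u-v$ decays like a power of $u$. Therefore each Taylor coefficient of $\tau-\log u$ converges as $u\to\infty$. In the formula
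\[
Lx(u,z)=Lu^B\cdot e^{(\tau-\log u)B}(v+z),
\]
the second factor thus has convergent Taylor coefficients. It follows that $(\sigma,m)=(\sigma_0,m_0)$. It also follows that $f_\lambda:=\Pi_\lambda L$ is nonzero exactly for dominant $\lambda$, and that it then has a nonzero linear part. Theorems~\ref{ttr} and~\ref{trec} now give (i)--(iii).

In (iv), if no dominant eigenvalue is real, then $Q$ is nonzero with mean zero, so it takes both signs. If $\sigma$ is the only dominant eigenvalue, then $Q$ is a nonzero constant. Consider the remaining case, first for the modified walk of Section~\ref{stech}. We have
\begin{equation}\label{eshift}
n^{\sigma-1}Q(s+\log n)=\sum_\lambda W_n(f_\lambda)e^{(\lambda-\sigma)s}.
\end{equation}
The linear parts of the $f_\lambda$ are left eigenvectors of $A$ with distinct nonzero eigenvalues. So Lemma~\ref{lW}(i) applies to $f_\sigma$ and the real and imaginary parts of the $f_\lambda$ with $\mathrm{Im}\,\lambda>0$.

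If $\inf Q=0$, then~(\ref{eshift}) expresses $W_n(f_\sigma)$ as a fixed Lipschitz function of the other coefficients. On this event, the distance from $G_n$ to an $\F_n$-measurable graph with a fixed Lipschitz constant therefore tends to zero in probability. A nondegenerate Gaussian law gives mass at most $C\eps$ to the $\eps$-neighbourhood of any such graph. Hence $\P(\inf Q=0)=0$, and likewise $\P(\sup Q=0)=0$. So one of Theorems~\ref{ttr}(iii) and~\ref{trec}(iii) applies almost surely.

It remains to show that both outcomes are possible. By~(\ref{eW}), (\ref{exi}) and Lemma~\ref{lmom}, for $S_n/n\in V$,
\begin{equation}\label{eclose}
\E\bigl(|W_n(f_\lambda)-f_\lambda(z_n)|\mid\F_n\bigr)\le C\bigl(|z_n|^2+n^{-1/2}\bigr).
\end{equation}
The linear parts of the $f_\lambda$ remain independent on the range of $A$. Choose a real vector $y$ in that range with $\nabla f_\lambda(0)y=1$ for $\lambda=\sigma$ and $\nabla f_\lambda(0)y=0$ for the other dominant $\lambda$. For small $\eps>0$, the point $v+\eps y$ lies in the convex hull of $\mathcal E$. Once all colours are present, every finite sequence of steps has positive probability. So the urn reaches, with positive probability, a state with $n\ge\eps^{-4}$ and $|z_n-\eps y|\le\eps^2$.

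Start the modified walk from this state. By the supermartingale in Lemma~\ref{lmom}, $S_t/t$ stays in $V$ forever with probability $1-O(\eps^2)$, and then the modified walk coincides with the urn. By~(\ref{eclose}), with probability $1-O(\sqrt\eps)$ the right side of~(\ref{eshift}) is uniformly within $O(\eps^{3/2})$ of the constant $\eps$. Thus transience has positive probability.

For recurrence, choose instead $y$ with $\nabla f_\lambda(0)y=1$ on one non-real conjugate pair and $0$ on the other dominant eigenvalues. The same argument shows that, with positive probability, (\ref{eshift}) is close to a sinusoid of amplitude $2\eps$ and so takes both signs.
\Cox

Friedman's urn has $k=1$ and the single dominant eigenvalue $\rho$, which gives the result of~\cite{MV}. The elephant walk in $\Z^d$ with memory parameter $p\in(0,1)$ has $k=d$ and $\sigma=(2dp-1)/(2d-1)$, which gives the thresholds of~\cite{Qin}.

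In the cyclic urn, a draw of colour $b$ adds one ball of colour $b+1$ modulo $q$. For any two or three colours, $\sigma=\cos(2\pi/q)$. Hence any two colours are a.s.\ tied infinitely often, for every $q$. Three given colours are a.s.\ tied infinitely often if $q\le5$, and only finitely often if $q\ge6$.

Finally, take four colours with equal activities. After a draw of colour $b$, add seven balls of colour $b$, two of colour $b+1$ and one of colour $b+2$, modulo $4$. The eigenvalues of $B$ are $1$, $0.6$ and $0.6\pm0.2\,\mathrm i$. For the difference between two opposite colours only the complex pair is dominant, so these colours a.s.\ overtake each other infinitely often. For two adjacent colours, $0.6$ and the complex pair are all dominant. The probability that they are tied infinitely often is therefore strictly between $0$ and $1$. This situation needs four distinct eigenvalues, so the zero--one law that Freedman asked about holds for irreducible urns with at most three colours and can fail with four.

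\end{document}
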